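\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\trivlist\item[\hskip\labelsep{\textit{#1.}}]}{\hspace*{\fill}$\Box$\endtrivlist}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cI{\mathcal I}
\newcommand\vol{{\rm vol}}
\newcommand\wt{\widetilde}

\begin{document}

\title{Unbounded semi-effective orders of negative curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{empty}

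\begin{abstract}
   We study how divisible the class of an irreducible negative curve
   on a smooth complex projective surface can be. Our first result
   answers a question of Bauer, Harbourne, K\"uronya and Nickel: every
   positive integer occurs. Moreover, all odd integers occur on
   surfaces that share a single, integer-valued volume function.
   We then show that divisibility is unbounded on twelve-point
   blow-ups of the plane. It is also unbounded on every non-empty
   Zariski open set of configurations of $n\ge43$ points, and on the
   smooth surfaces of any fixed degree $d\ge38$ in $\PP^3$.
\end{abstract}


\section*{Introduction}

A \emph{negative curve} is a reduced irreducible curve of negative
self-intersection. The Bounded Negativity Conjecture predicts that on each
smooth complex projective surface these self-intersections are bounded
below (see \cite{Neg} for its history). The prediction holds for curves of
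bounded genus \cite{Hao}, and its analogue in positive characteristic fails
even for rational surfaces \cite{CvD}.

A negative curve $C$ is numerically equivalent to $kF$ for a unique
primitive class $F$ and integer $k\ge1$. The integer $k$ is the
\emph{semi-effective order} of $F$, the least positive integer for which
$kF$ is numerically effective. As $C^2=k^2F^2$, the conjecture splits into
two parts: bounding $F^2$, which is called \emph{bounded primitive
negativity}, and bounding $k$. The results of Bauer, Pokora and Schmitz
\cite{BPS} and of Bauer, Harbourne, K\"uronya and Nickel \cite{BHKN} give
the following implications.
\[
\begin{array}{ccc}
\mbox{bounded negativity} & \Longleftrightarrow &
\mbox{bounded Zariski denominators}\\[3pt]
\Downarrow & & \\[3pt]
\mbox{bounded primitive negativity} & \Longleftrightarrow &
\mbox{bounded volume denominators}
\end{array}
\]
The gap between the two rows is the subject of the Bounded Negative
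Semi-effective Problem of \cite{BHKN}. It asks which values $k$ occur, and
whether they are bounded on a given surface. The ten-nodal plane sextic
gives $k=2$, and it is left open in \cite{BHKN} whether any $k>2$ occurs.

Both horizontal equivalences are effective: a bound on one side, together
with the N\'eron--Severi lattice, yields a bound on the other. Our first
theorem determines the values of $k$, and shows that the vertical
implication has no converse of this kind. Even the entire volume function
gives no bound on negativity.

\begin{introtheorem}\label{thm:all}
   Let $k$ be a positive integer.
   \begin{itemize}
   \item[\rm(i)]
      There is a smooth complex projective surface with a primitive class
      $F$ of semi-effective order $k$, such that $kF$ is the class of a
      smooth negative curve.
   \item[\rm(ii)]
      Let $J$ be the blow-up of $\PP^2$ at the base points of a general
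      pencil of cubics. If $k$ is odd, there are a smooth complex projective
      surface $X_k$ and an isomorphism of lattices $N^1(J)\to N^1(X_k)$ that
      preserves volumes. Every line bundle on $X_k$ has integral volume.
      There are infinitely many negative curves on $X_k$, and each of them
      is smooth and has class $kF$ with $F^2=-1$.
   \end{itemize}
\end{introtheorem}

The surfaces $X_k$ with $k>1$ have Kodaira dimension one, and they do not
form a bounded family. One might therefore still hope for a bound on $k$
for blow-ups of the plane in terms of the number of points. There is none.

\begin{introtheorem}\label{thm:twelve}
   For every positive integer $k$ prime to $6$, there is a blow-up of
   $\PP^2_\C$ at twelve (possibly infinitely near) points that contains a
   smooth negative curve of class $kF$, where $F$ is a primitive class with
   $F^2=-3$.
\end{introtheorem}

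These twelve points are in very special position. With more points,
however, no Zariski open condition excludes such curves. They also appear
on surfaces with very ample canonical bundle in a single family.

\begin{introtheorem}\label{thm:dense}
   Let $k$ be a positive integer prime to $6$.
   \begin{itemize}
   \item[\rm(i)]
      For $n\ge43$, the $n$-tuples of distinct points whose blow-up contains
      a smooth negative curve of class $kF$ with $F^2=-3$ are Zariski dense
      in $(\PP^2_\C)^n$.
   \item[\rm(ii)]
      For $d\ge38$, there is a smooth surface of degree $d$ in $\PP^3_\C$
      that contains a smooth negative curve of class $kF$ with
      $F^2=-3(d-2)$.
   \end{itemize}
\end{introtheorem}

Part (i) should be compared with the SHGH Conjecture, according to which
all negative curves on the blow-up at \emph{very general} points are
$(-1)$-curves. We have not tried to optimize the numbers $43$ and $38$.

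In all three theorems the surface varies with $k$. They do not settle the
Bounded Negativity Conjecture, nor the question whether $k$ is bounded on
one given complex surface; see Remark~\ref{rem:fixed}.

We obtain our curves by pulling back a negative curve under finite
morphisms of large degree. This idea is familiar from the Frobenius example
\cite[Exercise V.1.10]{Har}, and its limits over $\C$ are examined in
\cite[Sect.~2]{Neg}. Bloch--Gieseker covers \cite[Theorem 4.1.10]{Laz} make
any class divisible, but they give no bound on $F^2$ or on the Picard
number. We use instead the $m$-coverings of classical descent theory,
whose total spaces are elliptic surfaces with multiple fibres in the sense
of Kodaira and Ogg--Shafarevich (see \cite[Chap.~V]{BHPV},
\cite[Chap.~V]{CoD}). Multiplication by $m$ is not defined at the nodes of
the singular fibres. The key observation is that a suitable $m$-covering,
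for which all nodal fibres have multiplicity $m$, is a finite morphism
there and does not increase the Picard number.


\section{Semi-effective orders and finite morphisms}

We work over $\C$. We write $\equiv$ for numerical equivalence, $N^1(X)$ for
the lattice of divisor classes modulo $\equiv$, and $\rho(X)$ for its rank.

\begin{lemma}\label{lem:order}
   Let $C$ be a negative curve on a smooth projective surface $X$, and
   suppose that $C\equiv kF$ with $F\in N^1(X)$ and $k\ge1$. Then $F$ has
   semi-effective order $k$.
\end{lemma}

\begin{proof}
   Suppose $jF\equiv aC+D$, where $a\ge0$ is an integer and $D\ge0$ does not
   contain $C$. Then $D\equiv(j/k-a)C$. Intersecting with $C$ gives
   $j/k\le a$, and intersecting with an ample class gives $j/k\ge a$.
   So $k$ divides $j$.
\end{proof}

\begin{lemma}\label{lem:finite}
   Let $\pi\colon X\to Y$ be a finite surjective morphism of normal
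   $\Q$-factorial projective surfaces with $\rho(X)=\rho(Y)$. Then the
   negative curves on $X$ are exactly the set-theoretic preimages of the
   negative curves on $Y$. In particular these preimages are irreducible.
\end{lemma}

\begin{proof}
   We have $\pi_*\pi^*=\deg\pi$ on $N^1(Y)_\Q$. As the Picard numbers agree,
   also $\pi^*\pi_*=\deg\pi$ on $N^1(X)_\Q$. Hence an irreducible curve
   $C\subset X$ with image $D$ is numerically a positive multiple of
   $\pi^*D$. So $C$ is negative if and only if $D$ is. In that case two
   distinct components of $\pi^{-1}(D)$ would have negative intersection
   number, which is impossible.
\end{proof}


\section{Multiplication by $m$ as a finite morphism}

Fix an integer $m\ge1$. We will use two rational elliptic surfaces
$J\to\PP^1$ with a zero section, and for each of them a birational model $Y$
that depends only on the parity of $m$. Let $\Lambda\cong\Z^2$ be the first
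homology group of a smooth fibre.

\begin{example}\label{ex:general}\rm
   Let $J$ be the blow-up of the base points of a general pencil of plane
   cubics. Its singular fibres are twelve nodal cubics. Put $Y=J$ if $m$ is
   odd, and let $Y$ be the blow-up of the twelve nodes if $m$ is even.
   For a local monodromy $\tau$, the group $(\tau-1)\Lambda$ is spanned by
   the corresponding vanishing cycle. Since $H_1(\PP^2,\Z)=0$, the vanishing
   cycles span $\Lambda$.
\end{example}

\begin{example}\label{ex:special}\rm
   Let $J$ be the relatively minimal elliptic surface
   \[
      y^2=x^3+tx+t^2 .
   \]
   Its singular fibres have types $\mathrm{III}$, $\mathrm{IV}^*$ and
   $\mathrm I_1$, and lie over $t=0$, $\infty$ and $-4/27$. The
   substitutions $(t,x,y)=(s^4,s^2\xi,s^3\eta)$ and
   $(t,x,y)=(s^{-3},s^{-2}\xi,s^{-3}\eta)$ give the families
   \begin{equation}\label{eq:good}
      \cE_0\colon\ \eta^2=\xi^3+\xi+s^2,
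      \qquad
      \cE_\infty\colon\ \eta^2=\xi^3+s\xi+1,
   \end{equation}
   which are smooth near $s=0$. The Galois groups $\mu_4$ and $\mu_3$ act on
   them compatibly with the group law.

   Define $Y$ by replacing the parts of $J$ over small discs about $0$ and
   $\infty$ by $\cE_0/\mu_4$ and $\cE_\infty/\mu_3$ and, if $m$ is even,
   blowing up the node of the third singular fibre. Equivalently, over $0$
   one blows up twice to obtain a normal crossing fibre, and contracts the
   two $(-4)$-curves and the $(-2)$-curve. Only the component of
   multiplicity $4$ remains. Over $\infty$ one contracts three chains of
   type $A_2$, and only the component of multiplicity $3$ remains (cf.\
   \cite[V.10]{BHPV}). Thus $Y$ is a projective surface with quotient
   singularities.

   The monodromies $\tau$ at $0$ and $\infty$ have orders $4$ and $3$. The
   two groups $(\tau-1)\Lambda$ therefore have indices $2$ and $3$, and
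   together they span $\Lambda$.
\end{example}

\begin{proposition}\label{prop:cover}
   In either example there is a finite morphism $\pi\colon X\to Y$ of degree
   $m^2$ from a normal projective surface, with the following properties.
   Here $\wt X$ denotes the minimal resolution of $X$.
   \begin{itemize}
   \item[\rm(a)]
      Over the smooth fibres of $J$ the map $\pi$ is \'etale, and on each of
      them it is isomorphic to the covering given by multiplication by $m$.
   \item[\rm(b)]
      Over a nodal fibre of $J$ the surface $X$ is smooth, and its fibre has
      the form $mA$. If $m$ is odd, $A$ is a rational curve with one node.
      If $m$ is even, $A=A'+2E$ is the total transform of such a curve under
      the blow-up of its node, and $E$ is the exceptional curve.
   \item[\rm(c)]
      In Example~\ref{ex:special}, near $0$ and $\infty$ the map $\pi$ is the
      self-map of $\cE_0/\mu_4$, respectively $\cE_\infty/\mu_3$, induced by
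      multiplication by $m$.
   \item[\rm(d)]
      We have $h^1(\cO_{\wt X})=h^2(\cO_{\wt X})=0$ and $\rho(X)=\rho(Y)$.
   \item[\rm(e)]
      Let $P\subset Y$ be a section. Then $\pi^*P$ is reduced, and smooth
      along the fibres in {\rm(a)} and {\rm(b)}. If $m$ is even, then
      $\pi^*P\cdot A'=0$ and $\pi^*P\cdot E=m/2$.
   \item[\rm(f)]
      The proper transform of $\pi^*P$ on $\wt X$ is linearly equivalent to
      $mZ+V$, where $Z$ is a divisor of degree $m$ on the fibres and $V$ is
      an integral divisor supported on fibres.
   \end{itemize}
\end{proposition}

\begin{proof}
   \emph{The local model at a nodal fibre.}
   We use the toric description of the Tate curve \cite[I.4]{AMRT}.
   Let $T$ be the smooth toric surface, locally of finite type, with torus
   coordinates $(u,q)$, whose fan consists of the rays through the points
   $(j,1)$ and the cones between consecutive rays. Here $j$ runs through
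   $\Z$ if $m$ is odd, and through $\frac12\Z$ if $m$ is even. The
   automorphism
   \[
      g(u,q)=(qu,q)
   \]
   shifts $j$ by one. For a small disc $\Delta$ it acts freely and properly
   discontinuously on $T_\Delta=\{q\in\Delta\}$. For a suitable local
   coordinate $q$ on the base, the quotient is the part of $Y$ over $\Delta$.
   The rays with $j\notin\Z$ account for the blow-up of the node.

   Put $\delta=0$ if $m$ is odd and $\delta=m/2$ if $m$ is even. Let
   $\zeta=e^{2\pi i/m}$, and choose $c$ with $c^m=(-1)^{m-1}$. On a second
   copy of $T$, with coordinates $(v,w)$, define
   \[
      h(v,w)=(cwv,\ \zeta w),
      \qquad
      \Phi(v,w)=(v^mw^\delta,\ w^m).
   \]
   Then $h$ is an automorphism of $T$ that shifts $j$ by one. The monomial
   map $\Phi$ shifts $j$ by $\delta/m$, so it permutes the cones of the fan
   and extends to a finite map $T\to T$ of degree $m^2$. From
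   $\zeta^\delta=\zeta^{m(m-1)/2}=(-1)^{m-1}$ we get
   \begin{equation}\label{eq:equiv}
      \Phi\circ h=g\circ\Phi,
      \qquad
      h^m(v,w)=(w^mv,w).
   \end{equation}
   By the first identity, $h$ acts freely and properly discontinuously on
   $\Phi^{-1}(T_\Delta)$, and $\Phi$ induces a finite map of degree $m^2$
   between smooth surfaces
   \[
      \Phi^{-1}(T_\Delta)/\langle h\rangle\longrightarrow
      T_\Delta/\langle g\rangle .
   \]
   This is our local model.

   For $q\ne0$, the map $h$ permutes the $m$ components of $\{w^m=q\}$
   cyclically. By the second identity in \eqref{eq:equiv}, the fibre of the
   local model over $q$ is therefore $\C^*/q^\Z$. It is mapped by
   $v\mapsto w^\delta v^m$, which is multiplication by $m$ followed by a
   translation. The fibre over $0$ is $mA$, where $A$ is the image of the
   divisor $\{w=0\}$. It has the form stated in~(b).

   \emph{Gluing.}
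   Let $U\subset\PP^1$ be the locus of smooth fibres and $Y_U$ the torus
   bundle over it. The zero section gives
   $\pi_1(Y_U)=\Lambda\rtimes\pi_1(U)$. Put $M=\Lambda/m\Lambda$, on which
   $\Lambda$ acts by translations. The coverings of $Y_U$ as in (a)
   correspond to the actions of $\pi_1(U)$ on $M$ by affine maps whose linear
   part is the monodromy. Actions conjugate by a translation give isomorphic
   coverings. The same holds over a punctured disc.

   Choose standard loops $\gamma_1,\dots,\gamma_r$ around the singular
   fibres, with $\gamma_1\cdots\gamma_r=1$, and let $\tau_i$ be their
   monodromies. At each singular fibre we have prescribed a local model,
   either the one above or the one in (c). It determines an affine map
   $x\mapsto\tau_ix+b_i$, where $b_i$ may be changed by any element of
   $(\tau_i-1)M$. These maps define an action of $\pi_1(U)$ precisely when
   \begin{equation}\label{eq:cocycle}
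      b_1+\tau_1b_2+\dots+\tau_1\cdots\tau_{r-1}b_r=0 .
   \end{equation}
   The maps $\tau_1,\dots,\tau_{i-1}$ act trivially modulo
   $\sum_{l<i}(\tau_l-1)M$. By induction on the number of terms,
   \[
      \sum_i\tau_1\cdots\tau_{i-1}(\tau_i-1)M=\sum_i(\tau_i-1)M ,
   \]
   and we saw in both examples that the right hand side is $M$. So we can
   arrange that \eqref{eq:cocycle} holds.

   Gluing the resulting covering of $Y_U$ to the local models gives a
   connected normal compact surface $X$ with a finite holomorphic map to
   $Y$. By GAGA, $X$ is projective and the map is algebraic. This proves
   (a), (b) and (c).

   \emph{Proof of }(d).
   The relatively minimal model of $\wt X\to\PP^1$ has the same fibres as
   $J$, except that each $\mathrm I_1$ has become ${}_m\mathrm I_1$. Its
   Euler number is thus $12$, and $\chi(\cO)=1$. The first direct image of
   its structure sheaf is a line bundle of degree $-\chi(\cO)=-1$
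   \cite[V.12]{BHPV}. Hence $h^1(\cO_{\wt X})=h^2(\cO_{\wt X})=0$, and
   $\rho(\wt X)=e(\wt X)-2$. The same formula holds for the minimal
   resolution $\wt Y$ of $Y$, and comparing fibres shows
   $e(\wt X)=e(\wt Y)$. As $X$ and $Y$ have the same quotient singularities,
   $\rho(X)=\rho(Y)$.

   \emph{Proof of }(e).
   Over $U$ the map $\pi$ is \'etale, so it remains to consider a nodal
   fibre. There $P$ meets the fibre transversally, at a point of the open
   torus orbit of the component with $j\in\Z$. The map $\Phi$ restricts to
   \'etale maps between the one-dimensional orbits. So $\pi^*P$ cuts out a
   reduced divisor on the component above, and is therefore smooth at these
   points. If $m$ is even, $\Phi$ shifts $j$ by $\frac12$, so that component
   is $E$, and $\pi^*P$ is disjoint from $A'$. Finally
   $\pi^*P\cdot m(A'+2E)=m^2$ gives $\pi^*P\cdot E=m/2$.

   \emph{Proof of }(f).
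   By (a), the restriction of $\pi^*P$ to the geometric generic fibre is the
   orbit of a point $x$ under translation by the full group of $m$-torsion
   points. The elements of $(\Z/m)^2$ add up to zero, so this divisor is
   linearly equivalent to $m^2\cdot x$. The class of the divisor $m\cdot x$
   is the same for all $x$ in the orbit, and hence is Galois invariant. By
   Tsen's theorem the Brauer group of $\C(t)$ vanishes, so this class
   contains a divisor defined over $\C(t)$. Let $Z$ be its closure in
   $\wt X$. Then $\pi^*P$ and $mZ$ are linearly equivalent on the generic
   fibre, which is (f).
\end{proof}

From now on $A$ also denotes the class in $N^1(\wt X)$ for which $mA$ is the
class of a fibre. Note that $A^2=0$ and $Z\cdot A=1$.


\section{Integral volumes and large semi-effective orders}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
   We apply Proposition~\ref{prop:cover} to Example~\ref{ex:general}, so that
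   $X$ and $Y$ are smooth. A section $P$ of $Y$ has $P^2=-1$. By
   Lemma~\ref{lem:finite} and parts (d) and (e) of the proposition,
   $C=\pi^*P$ is a smooth irreducible curve, and $C^2=-m^2$.

   (i) Take $m=2k$, and let $E_1,\dots,E_{12}$ be the exceptional curves in
   (b). The classes of fibre components are integral combinations of $A$ and
   the $E_i$. After adding multiples of the $E_i$ to $Z$, we may assume
   $Z\cdot E_i=0$. Since $C\cdot E_i=k$, part (f) gives
   \[
      C\equiv 2kZ+aA-k(E_1+\dots+E_{12})
   \]
   with $a\in\Z$. Squaring, we find $-4k^2=4k^2Z^2+4ka-12k^2$, that is,
   $a=k(2-Z^2)$. Hence $C\equiv kF$ with
   \[
      F=2Z+(2-Z^2)A-(E_1+\dots+E_{12}).
   \]
   This class is primitive because $F\cdot E_1=1$. It has semi-effective
   order $k$ by Lemma~\ref{lem:order}.

   (ii) Take $m=k$, so that $Y=J$, and put $X_k=X$. Now all fibres are
   irreducible, and (f) gives $C\equiv kZ+aA$ with $a\in\Z$. Squaring yields
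   $2a=-k(Z^2+1)$. As $k$ is odd, it divides $a$. Thus $C\equiv kF$ for an
   integral class $F$, and $F^2=-1$.

   The negative curves on $J$ are exactly its infinitely many sections, by
   adjunction and the irreducibility of the fibres. Lemma~\ref{lem:finite}
   therefore gives the assertion about the negative curves on $X_k$.

   Consider next the isometry
   \[
      \varphi=\tfrac1k\,\pi^*\colon N^1(J)_\Q\longrightarrow N^1(X_k)_\Q .
   \]
   The lattice $N^1(J)$ is generated by the sections and the fibre. We have
   just seen that $\varphi$ takes sections to integral classes, and it takes
   the fibre to $A$. So $\varphi(N^1(J))$ is a sublattice of finite index in
   $N^1(X_k)$. Being unimodular, it is the whole lattice. Moreover
   \[
      \vol_{X_k}(\varphi(L))=k^{-2}\,\vol_{X_k}(\pi^*L)=\vol_J(L),
   \]
   since $\pi$ has degree $k^2$.

   It remains to note that volumes on $J$ are integers. Two $(-1)$-curves
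   with negative definite intersection matrix are disjoint. So the negative
   part of a big line bundle $L$ on $J$ is $-\sum(L\cdot P_i)P_i$ for certain
   disjoint sections $P_i$, and $\vol_J(L)=L^2+\sum(L\cdot P_i)^2$.
\end{proof}


\section{Blow-ups of the plane at twelve points}

The surface in Example~\ref{ex:special} has only one nodal fibre. Its
covers thus have only one multiple fibre, and this makes them rational.

\begin{proof}[Proof of Theorem~\ref{thm:twelve}]
   Apply Proposition~\ref{prop:cover} to Example~\ref{ex:special} with
   $m=6k$. The relatively minimal model $X_0$ of $\wt X$ is obtained by
   contracting $E$ and two curves over $t=0$. The canonical bundle formula
   gives
   \[
      K_{X_0}\sim -mA+(m-1)A=-A .
   \]
   By (d) and Castelnuovo's criterion, $X_0$ is rational. It has
   $K_{X_0}^2=0$, and it contains no irreducible curve of self-intersection
   less than $-2$ because $-K_{X_0}$ is nef. So $X_0$ is an iterated blow-up
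   of $\PP^2$ at nine points (a Halphen surface, see \cite[Sect.~2]{CaD}),
   and $\wt X$ is an iterated blow-up at twelve points.

   Let $P\subset Y$ be the section $(x,y)=(0,t)$. On the minimal resolution
   of $Y$ it is a $(-1)$-curve that meets fibre components of multiplicity
   one: a $(-4)$-curve over $0$, and an end of an $A_2$-chain over $\infty$.
   Therefore on $Y$
   \[
      P^2=-1+\frac14+\frac23=-\frac1{12}.
   \]
   By Lemma~\ref{lem:finite} and (e), $C=\pi^*P$ is a reduced irreducible
   curve, and
   \[
      C^2=-\frac{m^2}{12}=-3k^2 .
   \]

   We claim that $C$ avoids the singular points of $X$. These come from the
   points of $\cE_0$ and $\cE_\infty$ with non-trivial stabilizer, which are
   $2$-torsion, respectively $3$-torsion points of the central fibres. As
   $6$ divides $m$, multiplication by $m$ sends them to the origin. In the
   coordinates of \eqref{eq:good}, however, $P$ is the section
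   $(\xi,\eta)=(0,s)$, respectively $(0,1)$, and it misses the origin. This
   proves the claim. Since multiplication by $m$ is \'etale on $\cE_0$ and
   $\cE_\infty$, it follows as well that $C$ is smooth over $0$ and
   $\infty$. So $C$ is a smooth curve on $\wt X$, still with $C^2=-3k^2$.

   We now show that the class of $C$ is divisible by $k$. Let $N$ be the
   lattice spanned by $E$ and the nine exceptional curves of $\wt X\to X$.
   Its discriminant has absolute value $4\cdot4\cdot2\cdot3^3$, which is
   prime to $k$. The remaining components of reducible fibres are
   $A'\equiv A-2E$ and the two components of multiplicities $4$ and $3$.
   So twelve times any fibre component lies in $N+\Z A$, and (f) gives
   \[
      12\,C\equiv12mZ+\nu+aA
      \qquad\mbox{with }\nu\in N,\ a\in\Z .
   \]
   We have $C\cdot E=3k$, and $C$ is disjoint from the other generators of
   $N$. Hence $\nu\cdot N\subset k\Z$. Since the discriminant of $N$ is prime
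   to $k$, this forces $\nu\in kN$. Thus
   \[
      12\,C\equiv kW+aA
   \]
   for an integral class $W$. From $C\cdot A=m$ we get $W\cdot A=72$, and
   squaring gives
   \[
      -432k^2=k^2W^2+144ka .
   \]
   So $k$ divides $144a$, and hence $a$. It follows that $12C$, and with it
   $C$, is divisible by $k$ in $N^1(\wt X)$. Write $C\equiv kF$. Then
   $F^2=-3$ is square-free, so $F$ is primitive.
\end{proof}

\begin{remark}\label{rem:fixed}\rm
   There is an arithmetic obstruction to finding infinitely many of these
   fibrations on one surface. The normal bundle of the nodal curve
   $A\subset X_0$ has order $6k$ in ${\rm Pic}^0(A)\cong\C^*$. A field over
   which the fibration is defined therefore contains the $6k$-th roots of
   unity after a quadratic extension. A single rational surface, together
   with all its divisor classes, is defined over a finitely generated field,
   and so allows only finitely many $k$.
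\end{remark}


\section{Dense sets of configurations and surfaces in $\PP^3$}

Call a smooth projective surface \emph{$k$-special} if it contains a smooth
irreducible curve $C\equiv kF$ with $F^2=-3$. This property survives
blowing up points outside $C$.

\begin{lemma}\label{lem:distinct}
   For $k$ prime to $6$ and $l\ge34$, some blow-up of $\PP^2$ at $l$ distinct
   points is $k$-special.
\end{lemma}

\begin{proof}
   Start with the surface of Theorem~\ref{thm:twelve}. At most eleven of its
   centres are infinitely near. Let $p\in\PP^2$ be a centre with further
   centres above it. Blow up two general points $a,b$, and compose the map
   to the plane with the quadratic transformation based at $p,a,b$. No other
   centre lies on the proper transforms of the three lines joining these
   points. For the new map to $\PP^2$, the centres in the first neighbourhood
   of $p$ are therefore ordinary points, and the number of infinitely near
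   centres has dropped. After at most eleven such steps we have at most $34$
   distinct points. We add general points to reach $l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
   (i) Put $l=n-9$. Let $x=(x_1,\dots,x_l)$ be a configuration as in
   Lemma~\ref{lem:distinct}, and $C$ the corresponding curve. We will add
   nine points and move $x$ by automorphisms of their blow-up.

   Let $\Gamma\subset\PP^2$ be a smooth cubic without complex
   multiplication, with a flex as origin. Call $a=(a_1,\dots,a_9)\in\Gamma^9$
   \emph{admissible of index $r$} if $a_1,\dots,a_8$ are linearly independent
   over $\Z$ and $a_1+\dots+a_9$ has order $r$. For any $r_0$, the admissible
   tuples of index at least $r_0$ are Zariski dense in $\Gamma^9$. As
   $\Gamma$ varies, they are Zariski dense in $(\PP^2)^9$.

   The blow-up $S_a$ of an admissible tuple is a Halphen surface: $|-rK|$ is
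   a relatively minimal elliptic fibration having $r\Gamma$ as a fibre
   \cite[Sect.~2]{CaD}. We need three standard facts about it.
   First, a class with trivial restriction to $\Gamma$ is a multiple of $K$,
   by the independence of $a_1,\dots,a_8$. So all fibres are irreducible.
   Second, fibrewise translation by the difference of two exceptional curves
   is an automorphism $\sigma$ of $S_a$. It has infinite order, since no
   non-zero multiple of that difference is equivalent to a divisor supported
   on fibres. Third, the $j$-invariant is not constant. Otherwise the
   singular fibres other than $r\Gamma$ would be cuspidal, and $\Gamma$ would
   be isogenous to the curve with $j=0$.

   It follows that $\sigma$ has finite order on only countably many fibres,
   and that the pairs of isogenous fibres lie on countably many curves in
   $\PP^1\times\PP^1$. Now replace $a$ by a very general translate under
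   ${\rm PGL}_3$. Then no $a_i$ is one of the points of $x$ or lies on the
   plane image of $C$. Since ${\rm PGL}_3$ acts doubly transitively on
   $\PP^2$, the points $x_i$ lie on smooth, pairwise non-isogenous fibres
   $G_i$, on each of which $\sigma$ has infinite order. Every abelian
   subvariety of $G_1\times\dots\times G_l$ is a product of some of the
   factors. The orbit $\{\sigma^j(x)\}_{j\in\Z}$ is therefore Zariski dense
   in this product.

   The blow-up of $S_a$ at $\sigma^j(x)$ is isomorphic to its blow-up at $x$,
   and so is $k$-special. It is a blow-up of $\PP^2$ at $n$ distinct points
   whenever $\sigma^j(x)$ avoids the nine exceptional curves, which is a
   dense open condition on the product. Consequently the Zariski closure
   $\Sigma$ of the set of $k$-special configurations contains
   \[
      \{a\}\times\overline G_1\times\dots\times\overline G_l ,
   \]
   where the $\overline G_i$ are irreducible plane curves of degree $3r$.

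   Let $Q$ be a multihomogeneous polynomial vanishing on $\Sigma$. If $3r$
   exceeds its degree in each factor, then $Q$ must vanish on all of
   $\{a\}\times(\PP^2)^l$. This holds for very general translates of any
   admissible tuple of large index, hence for these tuples themselves, and
   hence for all $a\in(\PP^2)^9$. So $Q=0$, and $\Sigma=(\PP^2)^n$.

   (ii) Blow up two more general points on a surface from
   Lemma~\ref{lem:distinct} with $l=34$. The two pencils of lines through
   these points exhibit the resulting $k$-special surface $B$ as the blow-up
   of $\PP^1\times\PP^1$ at $35$ points $(p_i,p_i')$, where the $p_i$ are
   distinct and so are the $p_i'$. Let $C\equiv kF$ be the curve on $B$.

   Identify the two factors with skew lines $\ell,\ell'\subset\PP^3$, and let
   $L_i$ be the line joining $p_i$ and $p_i'$. The $L_i$ are pairwise
   disjoint, so
   \[
      D=\ell\cup\ell'\cup L_1\cup\dots\cup L_{35}
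   \]
   is a nodal curve. The sheaf $\cI_D(37)$ is globally generated by products
   of linear forms. Indeed, at a given point one takes planes missing that
   point through all the lines not containing it. At a node the ideal has the
   form $(xy,z)$, and both generators are products of at most two linear
   forms.

   Let $S$ be a general surface of degree $d\ge38$ containing $D$. By
   Bertini's theorem it is smooth outside $D$. Being singular at a given
   smooth point of $D$ imposes two conditions on $S$, and being singular at a
   node imposes one. So $S$ is smooth everywhere.

   The blow-up of $\PP^3$ along $\ell\cup\ell'$ is a $\PP^1$-bundle over
   $\ell\times\ell'$, whose fibres are the joining lines. Blowing up the
   fibres $L_i$ as well, we obtain a $\PP^1$-bundle $\psi\colon R\to B$.
   The ideal $\cI_D\cdot\cO_R$ is invertible: at a node, blowing up $(x,z)$
   turns $(xy,z)$ into $(z)$ in one chart and into $x\cdot(y,z/x)$ in the
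   other, and $(y,z/x)$ is the ideal of the second centre. Thus the surfaces
   of degree $d$ through $D$ give a base point free linear system on $R$.
   Its general member is the proper transform of $S$. This is isomorphic to
   $S$, because the centres are Cartier divisors on it. We get a morphism
   $f\colon S\to B$ of degree $d-2$.

   As $d\ge38$, the linear system embeds $\PP^3\setminus D$. It therefore
   maps the smooth ruled surface $\psi^{-1}(C)$ birationally onto its image.
   By Bertini's theorem, $f^*C=S\cap\psi^{-1}(C)$ is a smooth irreducible
   curve. Its class is $k\,f^*F$, and $(f^*F)^2=-3(d-2)$.
\end{proof}


\end{document}
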